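\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bA}{\bs A}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tphi}{\tilde\varphi}

\begin{document}

\title{The mutual information of a multiple antenna time and frequency
dependent channel: a short proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a non-centered Gaussian multiple antenna channel that is frequency
selective and correlated in time. Hachem, Moustakas and Pastur found a
deterministic approximation of its mutual information per receive antenna,
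valid for large antenna arrays. We give a short, self-contained proof of their
theorem. In each term of Wick's formula, the scattered part of the channel can
be replaced by single rays with random delays and Doppler shifts, and these
shifts cancel. What remains is an elementary computation with finite matrices.
The proof uses no random resolvent, variance estimate or unbounded operator.
It also removes the summability assumption on the time covariance, so that
every Doppler spectrum is allowed, including that of Jakes.
\end{abstract}

\section{Introduction and problem statement}

Since the work of Foschini and Gans~\cite{FG} and of Telatar~\cite{Tel}, the
mutual information of a radio link has been known to grow linearly with the
number of antennas, and random matrices have been used to compute the slope.
Hachem, Moustakas and Pastur~\cite{HMP} carried out this computation for a
channel that combines a line of sight component, a delay spread and a Doppler
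effect. The purpose of this paper is to give a simpler proof of their result.

With $T$ transmit and $N$ receive antennas, the channel is
\[
Y(k)=\sum_{\ell:\,|k-\ell|\le L}H(k,\ell)S(\ell)+V(k),\qquad k\in\ZZ .
\]
The input $S$ and the noise $V$ are standard complex Gaussian white sequences,
the $N\times T$ matrices $H(k,\ell)$ are known to the receiver, and $S$, $V$
and $H$ are independent. Let $H_{[n]}$ be the matrix formed by the blocks
$H(k,\ell)$ with $|k|\le n$ and $|\ell|\le n+L$. The mutual information per
channel use is
\begin{equation}\label{def-I}
I_T=\limsup_{n\to\infty}\frac1{2n+1}\,
\EE\log\det\bigl(I+H_{[n]}H_{[n]}^*\bigr).
\end{equation}
The main theorem of~\cite{HMP} approximates $I_T/N$, for large $N$ and $T$, by
an explicit functional of the solution of two integral equations.

The proof in~\cite{HMP} studies the resolvent of the unbounded operator
$HH^*$. Gaussian integration by parts gives perturbed equations for the mean
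resolvent, the Poincar\'e--Nash inequality bounds the perturbations, and both
steps are justified by truncation. A stability argument then compares the
perturbed equations with the exact ones. Existence and uniqueness for the
latter are proved separately, and the final formula is sketched by reference
to~\cite{HLN}.

We compute moments instead. Wick's formula sees the scattered part of the
channel only through its covariance. This is also the covariance of a
\emph{single ray}: one matrix with independent Gaussian entries, carrying one
random delay and one random Doppler shift. Such shifts commute up to a phase.
They therefore cancel from each term of the formula, and no sum over time
indices has to be estimated. The terms with a crossing are $O(1/(NT))$, and the
generating series of the others solves the integral equations. A single
contraction inequality gives existence, uniqueness and analyticity of the
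solution.

The individual tools are known. Non-crossing pairings were applied to Gaussian
band matrices by Shlyakhtenko~\cite{Shl}. The work closest in method is that of
Rashidi Far, Oraby, Bryc and Speicher~\cite{ROBS}, who treat centered, slowly
fading, frequency selective channels with a fixed number of blocks. We borrow
their use of a $2\times2$ dilation and of a matrix-valued recursion. Our bound
on crossing terms is the classical genus count~\cite{MS}. Drawing delays and
Doppler shifts at random is a standard way to simulate Bello's channel
model~\cite{Bel,Hoe}. Contraction in a half-plane is used for related equations
in~\cite{FHS,HRS}, and the particular distance we use appears
in~\cite{AEK,Lou,Cho}. The differentiation that gives the final formula is the
usual one~\cite{HLN}. Our contribution is the reduction to single rays inside
Wick's formula, which makes these tools sufficient for an infinite time
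horizon, any number of taps and any Doppler spectrum.

Among later works, \cite{HHS} obtains the large dimensional limit for a
centered channel with coefficients independent in time, by a block-Jacobi
recursion. The paper~\cite{ZTZXS} treats centered Gaussian matrices with a
general covariance, by integration by parts and a stability analysis. We know
of no proof of the theorem of~\cite{HMP} other than the original one.

Section~\ref{results} contains the assumptions and the statements.
Section~\ref{prf-ids} takes the limit $n\to\infty$, Section~\ref{prf-system}
solves the integral equations, and Section~\ref{prf-approx} takes the limit
$T\to\infty$. No result of~\cite{HMP} is used.

\section{Assumptions and the results}\label{results}

All the data of the model, including $N\ge1$ and $L$, may depend on $T$. We
usually omit this index. The channel is the doubly infinite block matrix
$H=A+X$, where
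\[
A(k,\ell)=A(k-\ell),\qquad X(k,\ell)=T^{-1/2}\phi(k-\ell)\,W(k,\ell).
\]
The deterministic $N\times T$ matrices $A(d)$ and the numbers $\phi(d)\ge0$
vanish for $|d|>L$. The entries of the matrices $W(k,\ell)$ form a centered,
circularly symmetric complex Gaussian family with
\[
\EE\bigl[W_{ij}(k,\ell)\overline{W_{i'j'}(k',\ell')}\bigr]
=\delta_{ii'}\,\delta_{jj'}\,\delta_{k-\ell,\,k'-\ell'}\,\gamma(k-k'),
\qquad\gamma(0)=1 .
\]
By Herglotz's theorem,
$\gamma(k)=\int e^{-2\imath\pi k\theta}\bs\gamma(d\theta)$ for a probability
measure $\bs\gamma$ on $\TT=\RR/\ZZ$, the Doppler spectrum. Put
\[
\sigma^2=\sum_d\phi(d)^2,\qquad \bA(f)=\sum_d e^{2\imath\pi df}A(d).
\]
With $\|\cdot\|$ the spectral norm, we assume the following.
\begin{enumerate}
\item $\sup_T N/T<\infty$.
\item $\sigma_T>0$ and $\sup_T\sigma_T<\infty$.
\item $\sup_T\sup_f\|\bA_T(f)\|<\infty$.
\end{enumerate}
We can thus fix a constant $\rho$, independent of $T$, such that
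\begin{equation}\label{rho}
\sigma^2\max(N/T,1)\le\rho^2,\qquad \sup_f\|\bA(f)\|\le\rho .
\end{equation}

The assumptions of~\cite{HMP} imply these, for all large $T$. They require in
addition that $N/T$ and $\sigma_T$ stay away from zero, and that
$\sum_d\|A(d)\|$ and $\sum_k|\gamma(k)|$ be bounded in $T$. The last condition
excludes the Jakes model, and its relaxation is raised as a question
in~\cite[Section~2]{HMP}. Here nothing is assumed about $\gamma$.

Write $\CC_+=\{\Im z>0\}$ and $\RR_+=[0,\infty)$. The Stieltjes transform of a
measure $\nu$ on $\RR_+$ is $\int(\lambda-z)^{-1}\nu(d\lambda)$. We use the
classical criterion~\cite[Appendix]{KN}: a function $s$ holomorphic on $\CC_+$
is the Stieltjes transform of a probability measure on $\RR_+$ if
\begin{equation}\label{crit}
\Im s(z)\ge0,\qquad \Im(zs(z))\ge0,\qquad
\lim_{y\to\infty}-\imath y\,s(\imath y)=1 .
\end{equation}

Let $\nu_n$ be the empirical eigenvalue distribution of $H_{[n]}H_{[n]}^*$.
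Products of band matrices such as $(HH^*)^p$ involve only finite sums, and we
treat them purely as matrices.

\begin{proposition}\label{ids}
Fix $T$. The measures $\EE\nu_n$ converge weakly to a probability measure
$\mu_T$ on $\RR_+$, and
\begin{equation}\label{mom}
\int\lambda^p\,\mu_T(d\lambda)=\frac1N\,\EE\tr\,(HH^*)^p(0,0),\qquad p\ge0 .
\end{equation}
If $\gamma(k)\to0$ as $k\to\infty$, then $\nu_n\to\mu_T$ weakly almost surely,
so that $\mu_T$ is the density of states considered in~\cite{HMP}. In all cases
the upper limit in~\eqref{def-I} is a limit, and
$I_T=N\int\log(1+\lambda)\,\mu_T(d\lambda)<\infty$.
\end{proposition}

For a function $h$ on $\TT$, set
\[
\Gamma h(f)=\sigma^2\int h(f-\theta)\,\bs\gamma(d\theta),\qquad
\tG h(f)=\sigma^2\int h(f+\theta)\,\bs\gamma(d\theta).
\]
For $z\in\CC\setminus\RR_+$, let
$\mathcal C_z=\{\alpha-\beta/z:\alpha,\beta\ge0\}$. When $z\in\CC_+$, this cone
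is exactly $\{x:\Im x\ge0,\ \Im(zx)\ge0\}$.

\begin{theorem}\label{system}
For each $z\in\CC\setminus\RR_+$, there is exactly one pair of measurable
functions $\varphi(\cdot,z),\tphi(\cdot,z):\TT\to\mathcal C_z$ such that, at
every $f$, the integrals $\tG\varphi$ and $\Gamma\tphi$ exist and
\begin{equation}\label{sys}
\begin{split}
\varphi&=\frac1T\tr\Bigl[-z(1+\Gamma\tphi)I_N
   +\frac{\bA\bA^*}{1+\tG\varphi}\Bigr]^{-1},\\
\tphi&=\frac1T\tr\Bigl[-z(1+\tG\varphi)I_T
   +\frac{\bA^*\bA}{1+\Gamma\tphi}\Bigr]^{-1}.
\end{split}
\end{equation}
These functions are continuous in $f$. As functions of $z$,
\[
\frac TN\varphi(f,z),\qquad\tphi(f,z),\qquad
\bs p_T(z)=\frac TN\int_0^1\varphi(f,z)\,df
\]
are Stieltjes transforms of probability measures on $\RR_+$. For $z\in\CC_+$,
the imaginary parts of $\varphi$, $\tphi$, $z\varphi$ and $z\tphi$ are positive.
\end{theorem}

When $\gamma$ is summable, $\bs\gamma$ has the continuous density
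$\sum_ke^{2\imath\pi kf}\gamma(k)$. Then \eqref{sys} is the system
of~\cite{HMP}, and the uniqueness covers all Lebesgue integrable solutions with
values in $\mathcal C_z$. Let $\bs\pi_T$ be the measure with Stieltjes transform
$\bs p_T$, and let $\bs m_T$ be the Stieltjes transform of $\mu_T$.

\begin{theorem}\label{approx}
The measure $\bs\pi_T$ is carried by $[0,9\rho^2]$, and for every $p\ge1$,
\begin{equation}\label{mom-err}
\Bigl|\int\lambda^p\,\mu_T(d\lambda)-\int\lambda^p\,\bs\pi_T(d\lambda)\Bigr|
\le\frac{(2p)!\,\rho^{2p}}{NT}.
\end{equation}
The sequences $(\mu_T)$ and $(\bs\pi_T)$ are tight, and
$\int g\,d\mu_T-\int g\,d\bs\pi_T\to0$ as $T\to\infty$ for every continuous
function $g$ on $\RR_+$ of at most polynomial growth. In particular,
$\bs m_T(z)-\bs p_T(z)\to0$ for every $z\in\CC\setminus\RR_+$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{capa}
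Let $\mathcal I_T=\int\log(1+\lambda)\,\bs\pi_T(d\lambda)$. Then
$N^{-1}I_T-\mathcal I_T\to0$ as $T\to\infty$. Moreover, with $\varphi$ and
$\tphi$ taken at $z=-1$,
\begin{align*}
\mathcal I_T={}&\frac1N\int_0^1\log\det\Bigl((1+\Gamma\tphi)I_N
  +\frac{\bA\bA^*}{1+\tG\varphi}\Bigr)\,df\\
&+\frac TN\int_0^1\log(1+\tG\varphi)\,df
 -\frac TN\int_0^1\varphi\,\Gamma\tphi\,df .
\end{align*}
\end{theorem}

These statements contain Theorems~2.1--2.4 of~\cite{HMP}, in the numbering of
the arXiv version. The expression of $\bs m_T$ through the resolvent of $HH^*$,
which is a tool of that paper, is not needed and is not reproved.

\section{The density of states. Proof of Proposition~\ref{ids}}\label{prf-ids}

Fix $T$ and $p$. Let $\xi_k=N^{-1}\tr\,(HH^*)^p(k,k)$, and let $\xi_k^+$ be the
same quantity with all entries of $H$ replaced by their moduli. Both sequences
are stationary and integrable. The matrix $H_{[n]}H_{[n]}^*$ is the restriction
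of $HH^*$ to the block indices $|k|\le n$, and $HH^*$ has bandwidth $2L$. Hence
their $p$th powers have the same $(k,k)$ block when $|k|\le n-2pL$, and
\[
\Bigl|\int\lambda^p\,\nu_n(d\lambda)-\frac1{2n+1}\sum_{|k|\le n}\xi_k\Bigr|
\le\frac2{2n+1}\sum_{n-2pL<|k|\le n}\xi_k^+ .
\]
The last sum has a bounded number of terms. The right side therefore tends to
zero in mean and, by the Borel--Cantelli lemma, almost surely. So the $p$th
moment of $\EE\nu_n$ tends to $m_p=\EE\xi_0$. If $\gamma(k)\to0$, the stationary
Gaussian sequence of block rows of $H$ is mixing, and Birkhoff's theorem shows
that the $p$th moment of $\nu_n$ tends to $m_p$ almost surely.

The variable $N\xi_0$ is a sum of at most $C^p$ products of $2p$ Gaussian
variables with bounded means and variances. By H\"older's inequality,
$m_p\le(C'p)^p$, where $C$ and $C'$ do not depend on $p$. Thus Carleman's
condition $\sum_pm_{2p}^{-1/(2p)}=\infty$ holds. Under this condition,
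convergence of all moments implies weak convergence to the unique measure with
the limiting moments~\cite[Appendix~B]{BS}. Finally, the first moments of
$\EE\nu_n$ are bounded, so $\log(1+\lambda)$ is uniformly integrable for these
measures. This gives the assertion about $I_T$. \qed

\section{Proof of Theorem~\ref{system}}\label{prf-system}

Write $z=-w^2$ with $r=\Re w>0$, and put $u=w\varphi$ and $v=w\tphi$. The
system~\eqref{sys} becomes
\begin{gather}
u=\frac1T\tr\Bigl(aI_N+\frac{\bA\bA^*}b\Bigr)^{-1},\qquad
v=\frac1T\tr\Bigl(bI_T+\frac{\bA^*\bA}a\Bigr)^{-1},\label{uv}\\
a=w+\Gamma v,\qquad b=w+\tG u.\label{ab}
\end{gather}
The cone $\mathcal C_z$ becomes
$\Sigma_w=\{\alpha w+\beta\bar w:\alpha,\beta\ge0\}$, which lies in the closed
right half-plane. If $\lambda_1,\dots,\lambda_N\ge0$ are the eigenvalues of
$\bA\bA^*$ at $f$, then $u=T^{-1}\sum_i(a+\lambda_i/b)^{-1}$, and similarly for
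$v$.

Given functions $a,b$ with real parts at least $r$, define $u,v$ by~\eqref{uv}
and put
\[
F(a,b)=(a^+,b^+)=(w+\Gamma v,\ w+\tG u).
\]
Since $\Re(a+\lambda/b)\ge r$ for $\lambda\ge0$, the functions $u$ and $v$ have
positive real parts, with $|u|\le N/(Tr)$ and $|v|\le1/r$. By~\eqref{rho},
\begin{equation}\label{bounds}
\Re a^+,\ \Re b^+\ge r,\qquad |a^+-w|,\ |b^+-w|\le\rho^2/r .
\end{equation}

\subsection{The uniqueness}\label{unique}

For two pairs of bounded functions with real parts at least $r$, let
\[
\delta\bigl((a,b),(\hat a,\hat b)\bigr)=\sup_{f\in\TT}\ \max\biggl(
\frac{|a-\hat a|}{\sqrt{\Re a\,\Re\hat a}},\
\frac{|b-\hat b|}{\sqrt{\Re b\,\Re\hat b}}\biggr).
\]

\begin{lemma}\label{contract}
The map $F$ contracts $\delta$ by the factor $\kappa=\rho^2/(\rho^2+r^2)<1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the value of $\delta$ at $(a,b),(\hat a,\hat b)$. For $x,y$ with
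nonnegative real parts, write $x\sim y$ if
$|x-y|\le\Delta\sqrt{\Re x\,\Re y}$. This relation is preserved by inversion,
since $\Re(1/x)=\Re x/|x|^2$. By the Cauchy--Schwarz inequality, it is also
preserved by sums with nonnegative coefficients and by integration against
positive measures. From $a\sim\hat a$ and $b\sim\hat b$ at every $f$, we thus
get $u\sim\hat u$ and $v\sim\hat v$, and then $\Gamma v\sim\Gamma\hat v$.

The bound $0\le\Re\Gamma v\le\rho^2/r$ gives
$\Re\Gamma v\le\kappa(r+\Re\Gamma v)=\kappa\,\Re a^+$, and likewise for
$\hat v$. Hence
\[
|a^+-\hat a^+|=|\Gamma v-\Gamma\hat v|
\le\kappa\Delta\sqrt{\Re a^+\,\Re\hat a^+}.
\]
The same argument applies to $b^+$.
\end{proof}

A solution of \eqref{uv}--\eqref{ab} with $\Re u,\Re v\ge0$ gives a fixed point
$(a,b)$ of $F$, which is bounded by~\eqref{bounds}. For two such fixed points,
$\delta$ is finite and $\delta\le\kappa\delta$, so they coincide. Therefore
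\emph{there is at most one solution with $\Re u,\Re v\ge0$}, and in particular
at most one with values in $\Sigma_w$.

\subsection{The existence}

Let $(a_0,b_0)=(w,w)$ and $(a_{j+1},b_{j+1})=F(a_j,b_j)$. By~\eqref{bounds}, the
value of $\delta$ at the first two pairs is at most $\rho^2/r^2$, and all real
parts are at most $r+\rho^2/r$. Lemma~\ref{contract} gives
\[
|a_{j+1}-a_j|,\ |b_{j+1}-b_j|\le(r+\rho^2/r)\,\kappa^j\rho^2/r^2 .
\]
So the iterates converge to a fixed point $(a,b)$, uniformly in $f$ and locally
uniformly in $w$. Each iterate is continuous in $(f,w)$ and holomorphic in $w$.
Each takes its values in $\Sigma_w$, because this closed convex cone contains
$w$ and the inverses of its nonzero elements. These properties pass to $a,b$
and to the functions $u,v$ given by~\eqref{uv}. This proves existence and
continuity.

By \eqref{uv} and~\eqref{bounds}, $-z\varphi=wu\to N/T$ and $-z\tphi=wv\to1$,
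uniformly in $f$, as $w\to\infty$ along any ray of the open right half-plane.
The three functions in the statement therefore satisfy~\eqref{crit}. Their
Stieltjes representations extend to $\CC\setminus\RR_+$ by analyticity.

At $w=1$ we have $u,v>0$, hence $a,b>1$, hence $u<N/T$ and $v<1$. So the
measures representing $(T/N)\varphi(f,\cdot)$ and $\tphi(f,\cdot)$ are not the
point mass at zero. For any other probability measure on $\RR_+$, the two
inequalities in~\eqref{crit} are strict. \qed

\section{Proofs of Theorems~\ref{approx} and~\ref{capa}}\label{prf-approx}

We call a band matrix of the form $B=[B(k-\ell)]$ a convolution matrix, with
symbol $\bs B(f)=\sum_ke^{2\imath\pi kf}B(k)$. The symbol of a product is the
product of the symbols, and $B(0)=\int_0^1\bs B(f)\,df$. Subscripts $11$ and
$22$ denote the diagonal corners, of sizes $N$ and $T$, of a matrix of size
$N+T$. By Schur's formula, \eqref{uv} can be written
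\begin{equation}\label{K}
Tu=\tr\,[K^{-1}]_{11},\qquad Tv=\tr\,[K^{-1}]_{22},\qquad\text{where }
K=\begin{bmatrix}aI_N&\bA\\-\bA^*&bI_T\end{bmatrix}.
\end{equation}

\subsection{Single rays and Wick's formula}

Take three independent random objects: a delay $D$ with law
$\mathbb P(D=d)=\phi(d)^2/\sigma^2$, a Doppler shift $\Theta$ with law
$\bs\gamma$, and an $N\times T$ matrix $G$ with independent $\mathcal{CN}(0,1)$
entries. Let $U$ be the unitary shift
$(Ux)(k)=e^{-2\imath\pi k\Theta}x(k-D)$, which acts on the time index only. A
\emph{ray} is the band matrix $Z=\sigma T^{-1/2}\,U\otimes G$, that is,
\[
Z(k,\ell)=\sigma T^{-1/2}\,e^{-2\imath\pi k\Theta}\,\delta_{k-\ell,D}\,G .
\]
Its entries are centered, a product of two of them has mean zero, and
\[
\EE\bigl[Z_{ij}(k,\ell)\overline{Z_{i'j'}(k',\ell')}\bigr]
=T^{-1}\phi(k-\ell)^2\,\delta_{ii'}\,\delta_{jj'}\,
\delta_{k-\ell,\,k'-\ell'}\,\gamma(k-k').
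\]
Thus \emph{$Z$ and $X$ have the same second moments}. Two properties of the
shifts follow directly from the definition.
\begin{itemize}
\item[(a)] Any two such shifts commute up to a scalar of modulus one.
\item[(b)] If $B$ is a convolution matrix, so are $UBU^*$ and $U^*BU$. Their
symbols are $\bs B(f-\Theta)$ and $\bs B(f+\Theta)$.
\end{itemize}

Introduce the dilation
\[
\mathcal H=\begin{bmatrix}0&-H\\H^*&0\end{bmatrix},\qquad\text{so that}\quad
[\mathcal H^{2p}]_{11}=(-1)^p(HH^*)^p,
\]
viewed as a band matrix with blocks of size $N+T$. Define $\mathcal A$ and
$\mathcal Z$ from $A$ and $Z$ in the same way.

Let $\mathcal P_q$ be the set of partitions of $\{1,\dots,q\}$ into singletons
and pairs. Given $\tau\in\mathcal P_q$, attach independent rays $Z_c$ to its
pairs $c$, and put
\[
M_\tau=\EE[\mathcal Y_1\cdots\mathcal Y_q],\qquad
\mathcal Y_i=\begin{cases}\mathcal A&\text{if $i$ is a singleton,}\\
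\mathcal Z_c&\text{if $i$ belongs to the pair $c$.}\end{cases}
\]
Wick's formula states that, for jointly Gaussian complex variables
$h_1,\dots,h_q$,
\[
\EE[h_1\cdots h_q]=\sum_{\tau\in\mathcal P_q}\ \prod_{\{i\}\in\tau}\EE h_i
\prod_{\{i,j\}\in\tau}\EE\bigl[(h_i-\EE h_i)(h_j-\EE h_j)\bigr].
\]
Apply it to each monomial in an entry of $\mathcal H^q$. The rays are
independent and have the second moments of $X$, so the term indexed by $\tau$ is
the mean of the corresponding monomial of $\mathcal Y_1\cdots\mathcal Y_q$.
Hence $\EE\mathcal H^q=\sum_{\tau\in\mathcal P_q}M_\tau$, and by~\eqref{mom},
\begin{equation}\label{wick}
\int\lambda^p\,\mu_T(d\lambda)=\sum_{\tau\in\mathcal P_{2p}}t_\tau,\qquad
t_\tau=\frac{(-1)^p}N\tr\,[M_\tau]_{11}(0,0).
\end{equation}
A partition is \emph{crossing} if it contains pairs $\{i,j\}$ and $\{i',j'\}$
with $i<i'<j<j'$. Let $\mathcal N_q\subset\mathcal P_q$ be the set of
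non-crossing partitions.

\subsection{The crossing terms}

\begin{lemma}\label{cross}
If $\tau\in\mathcal P_{2p}$ is crossing, then $|t_\tau|\le\rho^{2p}/(NT)$.
\end{lemma}

\begin{proof}
We have $Nt_\tau=\EE\tr\,[B_1B_2^*\cdots B_{2p-1}B_{2p}^*](0,0)$, where $B_i$ is
$A$ for a singleton and $Z_c$ for $i\in c$. If a pair $c$ joins two positions of
the same parity, this mean is zero, because $G_c$ and $\imath G_c$ have the same
law. Otherwise, each of the $k$ pairs of $\tau$ contributes one $Z_c$ and one
$Z_c^*$.

Condition on the delays and Doppler shifts, and move all the factors $U_c$ and
$U_c^*$ to the right end of the product. By~(b), this only translates the
symbols of the factors $A$ and $A^*$. By~(a), the shifts then multiply to a
scalar of modulus one. What is left is a convolution matrix, whose $(0,0)$ block
is the integral of its symbol. Hence $Nt_\tau$ is an average, over $f$ and the
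conditioned variables, of quantities
\begin{equation}\label{word}
\omega\,(\sigma^2/T)^k\,\EE\tr(C_1\cdots C_{2p}),\qquad|\omega|=1 .
\end{equation}
Here each pair $c$ carries $G_c$ at one of its positions and $G_c^*$ at the
other. The remaining $2p-2k$ factors are values of $\bA$ or $\bA^*$, so they are
nonrandom and of norm at most $\rho$.

We integrate out the matrices $G_c$ one at a time. For $B$ and $C$ not depending
on $G$, writing out the entries gives
\[
\EE\tr(GBG^*C)=\tr B\,\tr C,\qquad
\EE\bigl[\tr(GB)\tr(G^*C)\bigr]=\tr(BC).
\]
So each step either splits one trace into two or merges two traces into one.
Start with two pairs $c,c'$ that cross. Integrating $G_c$ splits the trace and
separates $G_{c'}$ from $G_{c'}^*$. Integrating $G_{c'}$ then merges the two
traces. After the other $k-2$ steps there are therefore at most $k-1$ traces,
among which each nonrandom factor occurs exactly once. Each trace is that of a
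matrix of size at most $m=\max(N,T)$, an empty product being an identity matrix.
By~\eqref{rho}, the modulus of~\eqref{word} is at most
\[
(\sigma^2/T)^k\,m^{k-1}\rho^{2p-2k}\le\rho^{2p}/m\le\rho^{2p}/T .\qedhere
\]
\end{proof}

\subsection{The non-crossing terms; end of the proof of Theorem~\ref{approx}}

\begin{lemma}\label{noncross}
The measure $\bs\pi_T$ is carried by $[0,9\rho^2]$, and
$\int\lambda^p\,\bs\pi_T(d\lambda)=\sum_{\tau\in\mathcal N_{2p}}t_\tau$.
\end{lemma}

\begin{proof}
For a deterministic convolution matrix $B$ with blocks of size $N+T$, let
$\eta(B)=\EE[\mathcal ZB\mathcal Z]$. Use~(b) together with
$\EE[GCG^*]=(\tr C)I_N$, $\EE[G^*CG]=(\tr C)I_T$ and $\EE[GCG]=0$. They show
that $\eta(B)$ is the convolution matrix with symbol
\[
\eta(\bs B)=-\frac1T\begin{bmatrix}\Gamma(\tr\bs B_{22})\,I_N&0\\
0&\tG(\tr\bs B_{11})\,I_T\end{bmatrix}.
\]
This formula makes sense for every continuous $\bs B$. By~\eqref{rho},
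$\sup_f\|\eta(\bs B)\|\le\rho^2\sup_f\|\bs B\|$.

Let $\tau\in\mathcal N_q$ with $q\ge1$. If $1$ is a singleton, then
$M_\tau=\mathcal AM_{\tau'}$, with $\tau'$ an arbitrary non-crossing partition
of the other points. If $1$ is paired with $j$, the rest of $\tau$ consists of
arbitrary non-crossing partitions $\tau'$ of $\{2,\dots,j-1\}$ and $\tau''$ of
$\{j+1,\dots,q\}$. By independence, $M_\tau=\eta(M_{\tau'})M_{\tau''}$. The
empty partition gives $I$. By induction, $M_\tau$ is a convolution matrix and
$\sup_f\|\bs M_\tau\|\le\rho^q$. Also $|\mathcal N_q|\le3^q$, since a
non-crossing partition is determined by which points are singletons, which open
a pair and which close one.

For real $w>3\rho$, the series
\[
\bs M=\sum_{q\ge0}w^{-q-1}\sum_{\tau\in\mathcal N_q}\bs M_\tau
\]
thus converges absolutely and uniformly in $f$. The recursion above gives
\[
w\bs M=I+\begin{bmatrix}0&-\bA\\\bA^*&0\end{bmatrix}\bs M+\eta(\bs M)\bs M .
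\]
Put $u=T^{-1}\tr\bs M_{11}$ and $v=T^{-1}\tr\bs M_{22}$, and define $a,b$
by~\eqref{ab}. The last identity then reads $K\bs M=I$, so~\eqref{K} holds. As
$w\to\infty$, $w\bs M\to I$ uniformly in $f$, so $\Re u,\Re v>0$ for large $w$.
By Section~\ref{unique}, $u=w\varphi(\cdot,-w^2)$ for such $w$.

The terms of $\bs M$ with odd $q$ have zero diagonal corners. Integrating $u$
over $f$, we obtain for all large negative $z=-w^2$
\[
\bs p_T(z)=\frac1{Nw}\int_0^1\tr\bs M_{11}\,df
=-\sum_{p\ge0}z^{-p-1}\sum_{\tau\in\mathcal N_{2p}}t_\tau .
\]
The series converges for $|z|>9\rho^2$, and its coefficients are real because
$\bs p_T$ is real on the negative axis. So $\bs p_T$ extends analytically across
$(9\rho^2,\infty)$ with real values there. By the Stieltjes inversion formula,
$\bs\pi_T$ has no mass in this interval. Comparing Laurent coefficients gives
its moments.
\end{proof}

Since $|\mathcal P_{2p}|\le(2p)!$, the bound~\eqref{mom-err} follows
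from~\eqref{wick} and the two lemmas. The first moments of $\mu_T$ and
$\bs\pi_T$ are then bounded in $T$, which gives tightness.

Let $g$ be continuous and of at most polynomial growth. Put $\Lambda=9\rho^2$,
and fix $\varepsilon>0$. Choose a polynomial $P$ with $|g-P|\le\varepsilon$ on
$[0,2\Lambda]$. For a large enough integer $q$,
\[
|g(\lambda)-P(\lambda)|\le\varepsilon\bigl(1+(\lambda/\Lambda)^q\bigr)
\qquad\text{for all }\lambda\ge0 .
\]
The right side has integral at most $2\varepsilon$ under $\bs\pi_T$, and
by~\eqref{mom-err} at most $2\varepsilon+o(1)$ under $\mu_T$.
Applying~\eqref{mom-err} to $P$ as well, we get
$\limsup_T|\int g\,d\mu_T-\int g\,d\bs\pi_T|\le4\varepsilon$.
Theorem~\ref{approx} is proved. \qed

\subsection{Proof of Theorem~\ref{capa}}

The convergence is Theorem~\ref{approx} for $g(\lambda)=\log(1+\lambda)$,
combined with Proposition~\ref{ids}. It remains to compute $\mathcal I_T$.

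For $w>0$, the solution $u,v,a,b$ of \eqref{uv}--\eqref{ab} is positive, and
$\det K=b^T\det(aI_N+\bA\bA^*/b)>0$. Define
\[
J(w)=\int_0^1\bigl(\log\det K-Tu\,\Gamma v\bigr)\,df-(N+T)\log w .
\]
Then $J(1)/N$ is the expression in the statement. Primes will denote derivatives
in $w$. These are continuous in $(f,w)$ by Cauchy's formula, so we may
differentiate under the integrals. By \eqref{K} and~\eqref{ab},
\[
(\log\det K)'=T(ua'+vb')=T\bigl(u+v+u\,\Gamma v'+v\,\tG u'\bigr).
\]
Since $\int h_1\,\Gamma h_2\,df=\int h_2\,\tG h_1\,df$, the terms in $u'$ and
$v'$ cancel from $J'$, and
\[
J'(w)=\Bigl(T\int_0^1u\,df-\frac Nw\Bigr)+\Bigl(T\int_0^1v\,df-\frac Tw\Bigr).
\]
The two brackets are equal. Indeed, $\bA\bA^*$ and $\bA^*\bA$ have the same
nonzero eigenvalues, so~\eqref{uv} gives
\[
Tau-N=-\sum_i\frac{\lambda_i}{ab+\lambda_i}=Tbv-T .
\]
Integrating in $f$ and using $\int u\,\Gamma v\,df=\int v\,\tG u\,df$ yields
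$Tw\int u\,df-N=Tw\int v\,df-T$. Therefore
\[
J'(w)=2N\Bigl(w\,\bs p_T(-w^2)-\frac1w\Bigr)
=N\frac d{dw}\int\log\Bigl(1+\frac\lambda{w^2}\Bigr)\bs\pi_T(d\lambda).
\]
As $w\to\infty$, we have $K/w\to I$ and $u\,\Gamma v\to0$ uniformly in $f$. So
$J(w)$ tends to zero, as does the last integral. Hence
$J(w)=N\int\log(1+\lambda/w^2)\,\bs\pi_T(d\lambda)$ for all $w>0$, and $w=1$
gives the formula. \qed

\end{document}
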